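\documentclass[onecolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ma}{\mathcal}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Virial Theorem for Non-relativistic Quantum Fields with Hard Cores in D Spatial Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A virial theorem is proved for Bose and Fermi gases in $D$ spatial dimensions, with finite-range many-body potentials and a hard core of any smooth shape. On a torus of side $L$, the microscopic stress tensor equals the thermodynamic pressure times the identity, up to $O(L^{-1/2})$. This holds at every chemical potential and temperature, including zero, with no assumption about the phase. For hard spheres it establishes Fierz's contact formula in the thermodynamic limit. It also fixes the term that Lin and Ord\'o\~nez left as an unevaluated Jacobian. That term vanishes for smooth potentials. With a hard core it is a contact term, which accounts for the whole pressure at high compression.
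\end{abstract}

\maketitle

\section{Introduction}

The virial theorem expresses the pressure of a gas through its kinetic energy and internal forces. For non-relativistic fields it was obtained from scale transformations by Toyoda and collaborators \cite{Toy}. Lin and Ord\'o\~nez \cite{LO} derived it from the path integral for $n$-body potentials in $D$ dimensions. They observed that a Jacobian $J$ could add a term, which they left as a formal trace. For zero-range forces such a term has been related \cite{Ord} to Tan's contact \cite{Tan}. For hard spheres, a contact formula for the pressure goes back to Fierz \cite{Fierz}, and Werner \cite{Werner} gave a version for trapped particles. These arguments are formal or concern a finite system. Rigorous results in infinite volume include those of Presutti \cite{Pres} for classical particles, and of Nachtergaele and Yau \cite{NY} for fermions with a $C^1$ finite-range pair potential in the one-phase region. We know of no proof for quantum particles with hard cores.

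This note gives such a proof, for the full stress tensor and with an error bound. The difficulty is to exchange the volume derivative with the thermodynamic limit, which we do by bounding the second derivative under strain by a constant times the volume. A uniform strain deforms the cores, and in a jammed cluster no local displacement can repair all the contacts. We repair only isolated contacts, and show that wave functions are small enough near double contacts to make the cost extensive. The case without a core uses standard methods and is included for comparison.

\section{Virial Theorem}\label{sec:vt}

As in \cite{LO}, we compare a grand canonical system with a rescaled copy.\footnote{Units are such that $\hbar=m=k_B=1$, and $\beta=1/T$.} The particles are bosons or fermions with finitely many spin states. The core $K\subset\mathbb R^D$ is either empty or the closure of a bounded open set with smooth boundary, with $K=-K$ and $0$ in its interior. The Hamiltonian is
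\begin{equation}
H=H_0+W,\qquad H_0=\frac12\sum_i \vec p_i^{\;2},\qquad
W=\sum_{n=2}^{n_0}\ \sum_{i_1<\dots<i_n}W_n(x_{i_1},\dots,x_{i_n}).
\end{equation}
Each $W_n$ is real, symmetric, translation invariant and $C^2$, and vanishes when its arguments have diameter larger than $R$. Let $\nu_i$ count the particles within distance $2R$ of $x_i$, including $i$, and put $\ma N=\sum_i\nu_i^{\,n_0-1}$. If $K=\emptyset$ we assume superstability \cite{Rue},
\begin{equation}\label{ss}
W\ge c_0\,\ma N-c_1N,\qquad c_0>0 .
\end{equation}
This passes from $\mathbb R^D$ to large tori by periodic repetition. With a core it holds automatically.

The container is a torus $\Lambda=\mathbb R^D/LA\mathbb Z^D$ of volume $V$, with $\|A-1\|\le1/2$ and $L$ large. In the $N$-particle sector, the form domain consists of the symmetric or antisymmetric functions in $H^1_0(\Gamma_N)$, where
\[
\Gamma_N=\{X\in\Lambda^N:\ x_i-x_j\notin K\text{ for all }i\neq j\}.
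\]
Put $G=H-\mu N$ and $\Omega(\Lambda)=-T\ln\Tr e^{-\beta G}$, and let $\la\cdot\ra$ be the Gibbs state. At $T=0$, $\Omega$ is the lowest eigenvalue of $G$ and $\la\cdot\ra$ is any ground state. Fix arbitrary $T_0,\mu_0>0$ and let $0\le T\le T_0$, $|\mu|\le\mu_0$. Constants $C,c>0$ depend only on the model and on $T_0,\mu_0$.

For a pair $b=\{i,j\}$ let $z_b=x_i-x_j$. Its gap is $s_b=\operatorname{dist}(z_b,K)$, and $\hat n_b$ is the gradient of this distance with respect to $z_b$. For a real $D\times D$ matrix $S$ define
\begin{equation}
\begin{gathered}
\ma T(S)=\Big\la\sum_i\vec p_i\cdot S\vec p_i\Big\ra,\qquad
\ma W(S)=\Big\la\sum_n\sum_{i_1<\dots<i_n}\sum_{k=1}^n Sx_{i_k}\cdot\na_{i_k}W_n\Big\ra,\\
\ma C(S)=\lim_{\ell\downarrow0}\ma C_\ell(S),\qquad
\ma C_\ell(S)=\frac1{\ell^2}\Big\la\sum_b(Sz_b\cdot\hat n_b)\,\delta(s_b-\ell)\Big\ra ,
\end{gathered}
\end{equation}
with $\ma C=0$ if $K=\emptyset$.\footnote{The pair density belongs to $W^{1,1}$, so its integral over the surface $s=\ell$ is defined. The sum in $\ma W$ is evaluated cluster by cluster, and is single valued by translation invariance.} The microscopic stress is $\Pi=\ma T-\ma W+\ma C$.

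\begin{theorem}\label{main}
The pressure $P=-\lim_{L\to\infty}\Omega/V$ exists. On the cubic torus of side $L$, the limit $\ma C(S)$ exists and
\begin{equation}\label{virial}
\left|\frac{\ma T(S)-\ma W(S)+\ma C(S)}{V}-P\tr S\right|\le\frac{C\,\|S\|}{\sqrt L}.
\end{equation}
\end{theorem}

The theorem rests on two statements. The first says that the original and strained systems have the same pressure. It is proved in Sec.~\ref{sec:PP}.

\begin{proposition}\label{PP}
There is a number $P(T,\mu)$, independent of $A$, such that $|\Omega(\Lambda)+PV|\le CL^{D-1}$.
\end{proposition}

\begin{proposition}\label{strain}
Let $\Lambda$ be cubic and $\|S\|\le1$. Then $\ma C(S)$ exists, and for $|t|\le1/2$,
\begin{equation}\label{semi}
\Omega\big((1+tS)\Lambda\big)\le\Omega(\Lambda)-t\,\Pi(S)+Ct^2V .
\end{equation}
\end{proposition}

Assume both for the moment. The strained volume is $V(1+t\tr S+O(t^2))$, so
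\[
t\,\big(\Pi(S)-PV\tr S\big)\le C\big(t^2L^D+L^{D-1}\big).
\]
Taking $t=\pm L^{-1/2}$ proves Theorem~\ref{main}. This last step is a quantitative form of Griffiths' convexity argument \cite{Gri}.

We will need the bounds
\begin{equation}\label{energy}
|\Omega|\le CV,\qquad\la H_0+\ma N\ra\le CV .
\end{equation}
Cauchy--Schwarz over small cells gives $\ma N\ge cN^2/V$. Hence Eq.~(\ref{ss}) implies
\[
G\ge\tfrac12H_0+\tfrac12c_0\ma N+G_0-CV,\qquad G_0=\tfrac12H_0+T_0N .
\]
The operator $G_0$ describes an ideal gas of fugacity at most $e^{-1}$. The heat kernel is bounded at times $\ge1/T_0$, so the grand potential of $G_0$ in any Dirichlet region $U$ is at least $-C|U|$. Now $\Omega=\la G\ra-T\ma S$, where $\ma S$ is the entropy, and the vacuum gives $\Omega\le0$. The Gibbs variational principle for $G_0$ then yields Eq.~(\ref{energy}).

If $K=\emptyset$, Proposition~\ref{strain} follows at once. The map $x_i\mapsto(1+tS)x_i$ induces a unitary operator, which for $S=1$ is the field rescaling of \cite{LO}. It preserves $\ma S$ and, by Taylor's formula, changes $\la G\ra$ by $-t(\ma T-\ma W)+O(t^2)\la H_0+\ma N\ra$. The variational principle gives Eq.~(\ref{semi}). If $K\neq\emptyset$, this map does not respect the form domains. The next three sections treat that case.

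\section{N-body Estimates}\label{sec:N}

The core bounds the number of particles in any ball of fixed radius. We use this repeatedly, and note that only finitely many values of $N$ occur. Let $\psi_\alpha$ be an orthonormal eigenbasis of $G$ with definite particle numbers, eigenvalues $E_\alpha$ and Gibbs weights $p_\alpha$. At $T=0$ it suffices, by linearity, to treat one ground state vector with weight 1. We write $\av{F}=\sum_\alpha p_\alpha\int F\,dX$, where $\psi=\psi_\alpha$ inside $F$.

Let $\mathfrak q$ be the quadratic form of $G$, without any symmetry restriction. For a real Lipschitz function $w$ and a real vector field $F$, integration by parts gives the familiar identities \cite{Agm}
\begin{gather}
\mathfrak q(w\psi_\alpha)-E_\alpha\|w\psi_\alpha\|^2=\frac12\int|\na w|^2|\psi_\alpha|^2,\label{agmon}\\
\int|\na f|^2=\int|\na f+Ff|^2+\int\big(\dv F-|F|^2\big)|f|^2.\label{vf}
\end{gather}
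Choose $d>0$ so that $s=\operatorname{dist}(\cdot,K)$ is smooth with bounded derivatives on $0<s\le d$. If $f\in H^1$ vanishes where $s_b=0$, the ordinary Hardy inequality reads
\begin{equation}\label{hardy}
\int_{s_b<d}\frac{|f|^2}{s_b^2}\le C\int\big(|\na f|^2+|f|^2\big).
\end{equation}
Fix a smooth non-increasing function $\zeta$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$.

Two contacts that share a particle meet in configuration space at an angle of at most $120^\circ$. This improves Hardy's inequality, and what matters below is that the constant exceeds 1.

\begin{lemma}\label{wedge}
Let $s_1=s(y_1-y_2)$, $s_2=s(y_1-y_3)$ and $\sigma=s_1+s_2$. If $d$ is small enough, every $f\in H^1_0(\{s_1>0,\,s_2>0,\,\sigma<d\})$ satisfies
\[
\int|\na f|^2\ge\frac{26}{25}\int\frac{|\na\sigma|^2}{\sigma^2}|f|^2 .
\]
\end{lemma}

\pf Put $\tau=s_1-s_2$. We have $|\na s_1|^2=|\na s_2|^2=2$ and $|\na s_1\cdot\na s_2|\le1$. Therefore
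\[
\na\sigma\cdot\na\tau=0,\qquad|\na\sigma|^2\ge2,\qquad|\na\tau|^2\ge\tfrac13|\na\sigma|^2 .
\]
In Eq.~(\ref{vf}) take
\[
F=-\frac{\na\sigma}{2\sigma}+\frac k\sigma\tan\Big(\frac{k\tau}{\sigma}\Big)\na\tau,\qquad k^2=\frac{12}5 .
\]
The tangent is bounded, since $|\tau|\le\sigma$ and $k<\pi/2$. So are $\Delta\sigma$ and $\Delta\tau$. Thus
\[
\dv F-|F|^2=\frac{\frac14|\na\sigma|^2+k^2|\na\tau|^2}{\sigma^2}+O(\sigma^{-1})\ge\frac{21}{20}\frac{|\na\sigma|^2}{\sigma^2}-\frac C\sigma .
\]
For small $d$ the last term is at most $|\na\sigma|^2/(100\sigma^2)$ in size. \epf

Write $b\sim b'$ when two pairs share exactly one particle, and put $r_{bb'}=s_b+s_{b'}$. Fix a large length $R_1$, depending only on $K$, and define
\[
M_k=1+\sum\frac1{r_{bb'}},\qquad M=\max_kM_k .
\]
The sum runs over those $b\sim b'$ with $r_{bb'}\le d/4$ whose shared particle is within $R_1$ of $x_k$. It has a bounded number of terms.

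\begin{lemma}\label{corner}
On every torus $\Lambda$ considered above,
\begin{equation}\label{cornerbd}
\av{\textstyle\sum_k\big(M_k^2|\na_k\psi|^2+M_k^4|\psi|^2\big)}\le CV,\qquad
\av{M^2|\na\psi|^2+M^4|\psi|^2}<\infty .
\end{equation}
\end{lemma}

\pf Fix unit balls $B,B'\subset\Lambda$, and let $y=(y_1,\dots,y_m)$ be the positions of the first $m=3$ or $4$ particles. Let $Y$ be the set where $s_1,s_2>0$, $\sigma<d$, $y_1$ lies in the doubled ball $2B$ and, if $m=4$, $y_4\in2B'$. Let $\vartheta$ be $\zeta(4\sigma/d)$ times smooth cutoffs equal to 1 for $y_1\in B$, $y_4\in B'$ and supported in the doubled balls. For $\eta>0$ put $w=\vartheta^2/(\sigma+\eta)$.

Deleting the $m$ particles changes $W-\mu N$ by at most a constant, which we call $C_1/2$. With $\omega=\vartheta^2/(\sigma+\eta)^2$ we have $w^2\le\omega$, $\omega^2\le w^2/\sigma^2$ and $|\na w|^2\le\frac{101}{100}|\na\sigma|^2\omega^2+C\omega$. Young's inequality then gives, uniformly in $\eta$,
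\begin{equation}\label{gradw}
|\na w|^2+C_1w^2\le\frac{103}{100}\frac{|\na\sigma|^2}{\sigma^2}w^2+C\,1_Y .
\end{equation}
Regard $f=w\psi_\alpha$ as a function of $y$ with values in the space of the remaining particles, and let $G$ act on those. Equations (\ref{agmon}) and (\ref{gradw}) and Lemma~\ref{wedge} give
\begin{equation}\label{absorb}
\frac12\Big(1-\frac{103}{104}\Big)\|\na_yf\|^2+\la f,(G-E_\alpha)f\ra\le C\int1_Y|\psi_\alpha|^2 .
\end{equation}

Let $h=-\Delta_y/416$ with Dirichlet conditions on $Y$, and put $\ma R\psi=\sqrt{N!/(N-m)!}\;w\psi$, or $0$ if $N<m$. Multiply Eq.~(\ref{absorb}) by $N!/(N-m)!$ and average. The right side becomes a constant times the mean number of ordered $m$-tuples in $Y$, which is bounded. Hence
\begin{equation}\label{removal}
\sum_\alpha p_\alpha\la\ma R\psi_\alpha,h\,\ma R\psi_\alpha\ra\le C-\sum_\alpha p_\alpha\la\ma R\psi_\alpha,(h+G-E_\alpha)\ma R\psi_\alpha\ra .
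\end{equation}
At $T=0$ the last sum is non-negative, because $E_\alpha$ is the minimum of $G$ over all particle numbers.

At $T>0$ we argue in the spirit of energy--entropy balance \cite{Sew}. Let $\phi_\gamma,\lambda_\gamma$ be the eigenfunctions and eigenvalues of $h$, spin included. Let $\ma R_\gamma\psi$ be the partial inner product of $\ma R\psi$ with $\phi_\gamma$. By Cauchy--Schwarz, the bound on the number of $m$-tuples, and Lemma~\ref{wedge},
\[
\|\ma R_\gamma\|^2\le C\|w\phi_\gamma\|^2\le C\lambda_\gamma .
\]
Since $-x\le Te^{-\beta x}$ for all real $x$, the last term of Eq.~(\ref{removal}), with its minus sign, is at most
\[
\frac T{\Tr e^{-\beta G}}\sum_\gamma e^{-\beta\lambda_\gamma}\Tr\big(\ma R_\gamma^*e^{-\beta G}\ma R_\gamma\big)\le CT_0\sum_\gamma\lambda_\gamma e^{-\lambda_\gamma/T_0}\le C .
\]
The final bound holds because $Y$ lifts into a cube of fixed size, so that $\lambda_\gamma\ge c\gamma^{2/(mD)}$.

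The left side of Eq.~(\ref{removal}) is thus bounded. Lemma~\ref{wedge} then bounds the corresponding average of $w^2\sigma^{-2}|\psi|^2$, and Eq.~(\ref{gradw}) bounds that of $w^2|\na_y\psi|^2$. Let $\eta\downarrow0$ and use the permutation symmetry. This gives
\[
\av{\textstyle\sum_{b\sim b'}\sum_{k:\,x_k\in B'}\big(r_{bb'}^{-2}|\na_k\psi|^2+r_{bb'}^{-4}|\psi|^2\big)}\le C,
\]
where the first sum is restricted to $r_{bb'}\le d/4$ with the shared particle in $B$. Here $m=3$ covers $k\in b\cup b'$, and $m=4$ covers the other $k$.

Cover $\Lambda$ with $O(V)$ unit balls of bounded overlap. Summing over neighboring $B,B'$ and adding Eq.~(\ref{energy}) gives the first claim. Summing over all $B,B'$ gives the second. \epf

\section{Scaling with a Hard Core}\label{sec:scal}

We now modify the strain so that an isolated, nearly touching pair moves rigidly.\footnote{Displacements that move nearly touching particles together were used by Richthammer \cite{Ric} for classical hard discs. For variations of Dirichlet problems on a fixed domain with corners, see \cite{LNP,BCC}. The issue here is uniformity in the number of particles.} For $0<\ell\le d/40$ and $\|S\|\le2$ put
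\begin{equation}\label{field}
\theta_b=\zeta(s_b/\ell)\prod_{b'\sim b}\zeta(4s_b/s_{b'}),\qquad
u_i=Sx_i-\frac12\sum_{j\ne i}\theta_{\{i,j\}}\,S(x_i-x_j).
\end{equation}
The following properties are read off from the definition.
\begin{itemize}
\item[(i)] If $b\sim b'$, then $\theta_b\theta_{b'}=0$. Hence $\theta_{\{i,j\}}=1$ implies $u_i=u_j$.
\item[(ii)] If $\theta_b\neq1$, then $s_b>\ell$, or $s_b>r_{bb'}/5$ for some $b'\sim b$.
\item[(iii)] Where $s_b\le2\ell$, the factor $\zeta(4s_b/s_{b'})$ differs from 1 only if $r_{bb'}\le10\ell$. Its derivatives of order $p$ are $O(r_{bb'}^{-p})$.
\end{itemize}

Let $Du$ be the $DN\times DN$ derivative matrix, and let $\partial$ be the derivative in one coordinate of particle $k$. Each row and column of $Du$ has boundedly many nonzero entries. The matrices $\partial Du$ and $(\partial Du)Du$ have boundedly many nonzero entries in total. By (iii), for $R_1$ large enough, the entries obey
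\begin{equation}\label{Du}
|\partial u_i/\partial x_k|\le C_\ell\min(M_i,M_k),\qquad|\partial Du|\le C_\ell M_k^2,\qquad|(\partial Du)Du|\le C_\ell M_k^3 .
\end{equation}
Define the first variation
\begin{equation}\label{Q}
Q(u)=\av{-\re\na\bar\psi\cdot Du\,\na\psi-\tfrac12\re\bar\psi\,\na\psi\cdot\na\dv u+(u\cdot\na W)|\psi|^2}.
\end{equation}
It is finite by Lemma~\ref{corner}.

\begin{lemma}\label{local}
For each $\Lambda$ and $T$, and all sufficiently small $|\ep|$,
\[
\Omega\big((1+\ep S)\Lambda\big)\le\Omega(\Lambda)+\ep\,Q(u)+C_\ell\,\ep^2V .
\]
The constant $C_\ell$ is independent of $\Lambda$ and $T$.
\end{lemma}

\pf Constants $C'$ may depend on $\Lambda$ and $\ell$. We choose $\kappa$ large, also depending on $\Lambda$ and $\ell$, and then let $\ep\to0$.

\emph{The change of variables.} Let $O\subset\Gamma_N$ be the set where all $r_{bb'}>\kappa|\ep|/2$, and put $\Phi(X)=X+\ep u(X)$. On $O$, a pair with $\theta_b=1$ keeps its relative position, by (i). Any other pair has gap at least $\kappa|\ep|/10$, by (ii). Its relative position changes by at most $C|\ep|(1+|z_b|)$. For large $\kappa$, therefore, $\Phi$ maps $O$ into the allowed configurations of the strained torus, with the same core $K$.

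To see that $\Phi$ is injective, extend $\theta_b$ to overlapping configurations with all $r_{bb'}>0$, by setting $\zeta(4s_b/s_{b'})=0$ when $s_{b'}=0$. The extension is smooth. Wherever all $r_{bb'}>\kappa|\ep|/4$,
\[
\|\ep Du\|\le C'(\kappa^{-1}+|\ep|)\le\tfrac12 .
\]
If $X,X'\in O$ have the same image, then $|X-X'|\le C'|\ep|$, because $u_i-Sx_i$ is bounded. For large $\kappa$ the segment from $X$ to $X'$ lies where $\|\ep Du\|\le1/2$, which forces $X=X'$. So $\Phi$ is a diffeomorphism of $O$ onto its image, and it commutes with permutations.

Put $\ma J=\det(1+\ep Du)$ and $\chi=\prod_{b\sim b'}\big(1-\zeta(r_{bb'}/\kappa|\ep|)\big)$. Define
\[
(\ma A\psi)(\Phi(X))=\ma J(X)^{-1/2}\chi(X)\psi(X),
\]
and $\ma A\psi=0$ outside $\Phi(O)$. The map $\ma A$ is a contraction in $L^2$ and preserves the statistics. By density of $C_c^\infty$, it takes the original form domain into the strained one.

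\emph{The energy.} With $f=\chi\psi$, the kinetic energy of $\ma A\psi$ is
\[
\frac12\int\big|(1+\ep Du^{\mathsf T})^{-1}\xi\big|^2,\qquad\xi=\na f-\tfrac12f\,\na\ln\ma J .
\]
Since $\|\ep Du\|\le1/2$, the resolvent identity gives
\begin{gather*}
\big|(1+\ep Du^{\mathsf T})^{-1}\xi\big|^2=|\xi|^2-2\ep\re\bar\xi\cdot Du\,\xi+O(\ep^2)\big(|Du\,\xi|^2+|Du^{\mathsf T}\xi|^2\big),\\
\partial\ln\ma J=\ep\,\partial\dv u-\ep^2\tr\big[(1+\ep Du)^{-1}(\partial Du)Du\big].
\end{gather*}
By Eq.~(\ref{Du}), $|Du\,\xi|^2+|Du^{\mathsf T}\xi|^2\le C_\ell\sum_kM_k^2|\xi_k|^2$, and the two terms of $\partial\ln\ma J$ are $O(\ep M_k^2)$ and $O(\ep^2M_k^3)$. Also $|\ep|M_k\le C$ on $O$. The Taylor remainder of the potential energy is $O(\ep^2N)$. Thus the strained form $\mathfrak q_\ep$ satisfies
\begin{equation}\label{expand}
\mathfrak q_\ep(\ma A\psi)\le\mathfrak q(f)+\ep\,Q_f(u)+C_\ell\,\ep^2\int\sum_k\big(M_k^2|\na_kf|^2+M_k^4|f|^2\big),
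\end{equation}
where $Q_f$ is the integral in Eq.~(\ref{Q}) evaluated on $f$.

\emph{The cutoff.} We have $\chi=1$ outside the set $\ma B_\ep$ where some $r_{bb'}\le2\kappa|\ep|$. On $\ma B_\ep$, both $|\ep|^{-1}$ and $|\na\chi|$ are at most $C'M$. The integrand of $Q_f$ is bounded by $C'(M|\na f|^2+M^3|f|^2)$.

Use Eq.~(\ref{agmon}) for $\mathfrak q(f)$, and replace $f$ by $\psi$ in the other terms of Eq.~(\ref{expand}). After averaging, the errors, and also $\av{(1-\chi^2)|\psi|^2}$, are bounded by
\[
C'\ep^2\av{1_{\ma B_\ep}\big(M^2|\na\psi|^2+M^4|\psi|^2\big)}=o(\ep^2).
\]
Here we used the second part of Lemma~\ref{corner} and dominated convergence. The first part of that lemma now gives
\begin{equation}\label{avg}
\begin{gathered}
\sum_\alpha p_\alpha\|\ma A\psi_\alpha\|^2=1+o(\ep^2),\\
\sum_\alpha p_\alpha\big[\mathfrak q_\ep(\ma A\psi_\alpha)-E_\alpha\|\ma A\psi_\alpha\|^2\big]\le\ep Q+C_\ell\ep^2V+o(\ep^2).
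\end{gathered}
\end{equation}

\emph{The grand potential.} At $T=0$ the claim follows from Eq.~(\ref{avg}) and the Rayleigh principle. At $T>0$, let $G_\ep$ be the strained operator. Use $\|\ma A\|\le1$ and the inequality $e^{-\beta x}\ge e^{-\beta x_0}(1-\beta(x-x_0))$ at $x_0=E_\alpha+\ep Q$:
\[
\Tr e^{-\beta G_\ep}\ge\sum_\alpha\la\ma A\psi_\alpha,e^{-\beta G_\ep}\ma A\psi_\alpha\ra
\ge e^{-\beta\ep Q}\big(1-\beta C_\ell\ep^2V-o(\ep^2)\big)\Tr e^{-\beta G}.
\]
Take logarithms and enlarge $C_\ell$. \epf

The number $Q(u)$ does not depend on $\ell$. Indeed, the proof also applies to the difference of two fields (\ref{field}) with different $\ell$. That difference is periodic and leaves the torus unchanged, so $0\le\ep\,(Q(u^\ell)-Q(u^{\ell'}))+O(\ep^2)$ for both signs of $\ep$.

It remains to pass to finite strain. Let $\Lambda$ be cubic, $\|S\|\le1$, $\ell=d/40$ and $\Omega_t=\Omega((1+tS)\Lambda)$. We first check that $\Omega_t$ is lower semicontinuous.

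Pull all the problems back to $\Lambda$. The coefficients then depend continuously on $t$, and the core becomes $(1+tS)^{-1}K$. As $t'\to t$, orthonormal eigenfunctions of bounded energy have a subsequence converging weakly in $H^1$ and strongly in $L^2$. The limits are orthonormal, and vanish almost everywhere that a pair lies in the limiting core. They belong to $H^1_0$, because by Eq.~(\ref{hardy}) the cutoffs $\prod_b(1-\zeta(s_b/\eta))$ approximate them in $H^1$ as $\eta\downarrow0$. By min--max, each eigenvalue is lower semicontinuous. The free Laplacian provides a summable majorant for the Boltzmann factors, so the same is true of $\Omega_t$.

Apply Lemma~\ref{local} on $(1+tS)\Lambda$ with the matrix $S(1+tS)^{-1}$. For $C$ large enough, $\tilde\Omega_t=\Omega_t-Ct^2V$ satisfies
\[
\tilde\Omega_{t+\ep}+\tilde\Omega_{t-\ep}<2\tilde\Omega_t
\]
at each $|t|<1/2$ and all small $\ep\ne0$. So $\tilde\Omega$ minus an affine function has no interior minimum on any subinterval. Being lower semicontinuous, $\tilde\Omega$ lies above its chords and is concave. By Lemma~\ref{local} at $t=0$, $Q(u)$ is a supergradient there. Hence
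\begin{equation}\label{global}
\Omega_t\le\Omega_0+t\,Q(u)+Ct^2V,\qquad|t|\le1/2 .
\end{equation}

\section{Contact Term}\label{sec:contact}

To finish the proof of Proposition~\ref{strain}, we show that $Q(u)=-\Pi(S)$ by letting $\ell\downarrow0$. In this section $\Lambda$ is fixed and constants may depend on it. For a pair $b$ put
\[
\varphi_b=\psi/s_b,\qquad e_b=\na\psi-\varphi_b\na s_b .
\]

\begin{lemma}\label{linear}
We have
\[
\sup_{0<\ell<d/2}\av{\delta(s_b-\ell)|\varphi_b|^2}<\infty,\qquad\av{1_{\{s_b<d/2\}}\,|e_b|^2/s_b}<\infty .
\]
\end{lemma}

\pf Drop the index $b$. Take $w_0=\max(s,\ell)^{-1/2}$, $w=\zeta(2s/d)w_0$ and $f=w\psi_\alpha$. Take $F=-\na s/s$ for $s<\ell$ and $F=-\na s/(2s)$ for $s>\ell$. Since $|\na s|^2=2$,
\[
\dv F-|F|^2=\frac{|\na w_0|^2}{w_0^2}+\frac{\delta(s-\ell)}\ell+O(s^{-1}),
\]
and $\na f+Ff=w_0e$ for $s<d/2$. Equation (\ref{vf}) extends to this $F$ and $f$ by approximation. Insert it in Eq.~(\ref{agmon}). The terms containing $|\na w_0|^2$ cancel, and we obtain
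\[
\int_{s<d/2}w_0^2|e|^2+\int\delta(s-\ell)|\varphi|^2\le C(1+|E_\alpha|)\int_{s<d}\frac{|\psi_\alpha|^2}{s^2}\le C(1+|E_\alpha|)^2 ,
\]
where the last step is Eq.~(\ref{hardy}). The right side has a finite average. Letting $\ell\downarrow0$ gives the second claim. \epf

Let $\Sigma_\ell$ be the shell $\ell\le s_b\le2\ell$. By Lemma~\ref{linear},
\begin{equation}\label{shell}
\ell^{-1}\av{1_{\Sigma_\ell}|\varphi_b|^2}=O(1),\qquad\ell^{-1}\av{1_{\Sigma_\ell}|e_b|^2}=o(1).
\end{equation}

The affine part of $u$ contributes $-\ma T(S)+\ma W(S)$ to $Q$. As a derivation, the rest of $u$ is $-\sum_b\theta_b\,Sz_b\cdot\na_z$, where $\na_z=\frac12(\na_i-\na_j)$ for $b=\{i,j\}$.

We may replace $\theta_b$ by $\zeta(s_b/\ell)$ with an error $o(1)$. By (iii), the two differ only where some $r_{bb'}\le10\ell$. There $\ell^{-1}\le10M$, so both integrands are bounded by $C(M|\na\psi|^2+M^3|\psi|^2)$, uniformly in $\ell$. Lemma~\ref{corner} and dominated convergence apply.

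Put $v_b=Sz_b\cdot\hat n_b$. Evaluating Eq.~(\ref{Q}) now gives
\begin{equation}\label{Qell}
Q=-\ma T+\ma W+\av{\textstyle\sum_b\re\big[2\ell^{-1}\zeta'\,(\hat n_b\cdot\na_z\bar\psi)(Sz_b\cdot\na_z\psi)+\ell^{-2}\zeta''\,v_b\,\bar\psi\,\hat n_b\cdot\na_z\psi\big]}+o(1).
\end{equation}
The argument of $\zeta'$ and $\zeta''$ is $s_b/\ell$. The omitted terms are bounded by $C\,1_{\{s_b\le2\ell\}}(|\na\psi|^2+|\varphi_b|^2)$, whose average tends to zero by Eq.~(\ref{hardy}).

Substitute $\na_z\psi=\varphi_b\hat n_b+O(|e_b|)$. By Eq.~(\ref{shell}) and Cauchy--Schwarz, the terms containing $e_b$ vanish in the limit. The average in Eq.~(\ref{Qell}) is therefore
\[
\int_1^2\big(2\zeta'(x)+x\zeta''(x)\big)\,\ma C_{x\ell}(S)\,dx+o(1).
\]
The divergence theorem for the field $v_b|\varphi_b|^2\hat n_b$ gives, uniformly for $1\le x\le2$,
\[
|\ma C_{x\ell}-\ma C_\ell|\le C\av{\textstyle\sum_b1_{\Sigma_\ell}\big(\ell^{-1}|\varphi_b||e_b|+|\varphi_b|^2\big)}=o(1).
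\]
Finally, $\int_1^2(2\zeta'+x\zeta'')\,dx=-1$. Hence
\[
Q=-\ma T(S)+\ma W(S)-\ma C_\ell(S)+o(1).
\]
The left side is independent of $\ell$, so $\ma C(S)$ exists and $Q=-\Pi(S)$. Together with Eq.~(\ref{global}), this proves Proposition~\ref{strain}.

\section{Variational Proof of \textit{P}=\textit{P'}}\label{sec:PP}

The equality of the two pressures is argued diagram by diagram in \cite{LO}. We need it non-perturbatively and with a surface error. The proof combines the usual tiling argument \cite{Rue} with localization in Fock space \cite{Lew}. The core may be empty again.

For an open set $U$, let $\Omega(U)$ be the grand potential with Dirichlet conditions on $\partial U$. If $\Xi\subset\Lambda$ is closed and $\Xi^+$ is its open unit neighborhood, we claim that
\begin{equation}\label{cut}
0\le\Omega(\Lambda\setminus\Xi)-\Omega(\Lambda)\le C|\Xi^+| .
\end{equation}
The left inequality is min--max. For the right one, choose functions with $\chi_1^2+\chi_2^2=1$ and gradients bounded by $C$, where $\chi_1$ vanishes near $\Xi$ and $\chi_2$ is supported in $\Xi^+$. The map $f\mapsto\chi_1f\oplus\chi_2f$ induces an isometry $I$ into the product of the Fock spaces over $\Lambda\setminus\Xi$ and $\Xi^+$. It preserves the core condition in the first factor. The IMS localization formula, with all interactions involving the second factor deleted, gives
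\[
I^*\big(G_{\Lambda\setminus\Xi}\otimes1+1\otimes G_0\big)I\le G+C\sum_{i:\,x_i\in\Xi^+}\nu_i^{\,n_0-1}.
\]
Take the expectation in the Gibbs state, or at $T=0$ in the uniform mixture of ground states. This state is translation invariant, so the last sum has mean $|\Xi^+|\la\ma N\ra/V\le C|\Xi^+|$. The isometry preserves entropy. The variational principle and the lower bound $-C|\Xi^+|$ for the ideal gas $G_0$ give Eq.~(\ref{cut}).

Let $\Lambda^\circ$ consist of the points of the fundamental parallelepiped at distance more than $R+\operatorname{diam}K$ from its boundary, with $\operatorname{diam}\emptyset=0$. Equation (\ref{cut}) gives $\Omega(\Lambda)=\Omega(\Lambda^\circ)+O(L^{D-1})$.

Now take a cubic torus $\Lambda'$ of side $L'\gg L$. Place in it the lattice translates of $\Lambda^\circ$ whose parallelepipeds fit inside the fundamental cube. There are $(1+o(1))L'^D/V$ of them. They do not interact, so their grand potentials add. Applying Eq.~(\ref{cut}) to the complement of their union gives
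\[
\limsup_{L'\to\infty}\left|\frac{\Omega(\Lambda')}{L'^D}-\frac{\Omega(\Lambda)}V\right|\le\frac CL .
\]
Since $L$ is arbitrary, $\Omega(\Lambda')/L'^D$ converges. Calling the limit $-P$, the same inequality is Proposition~\ref{PP}. The proof of Theorem~\ref{main} is complete.

\section{Scale Equation}

Set $S=1$ in Eq.~(\ref{virial}), and write $KE=\la H_0\ra$ and $E=\la H\ra$. Then
\begin{equation}\label{scalar}
DPV=2KE-\ma W(1)+\ma C(1)+O(L^{D-1/2}).
\end{equation}
For $K=\emptyset$ this is the $n$-body theorem of \cite{LO}. Traceless matrices $S$ add the statement that the stress is isotropic, even in a crystal or for non-spherical cores.

Suppose that $W$ is a radial pair potential with couplings $g_i$ of length dimension $[g_i]$. Dimensional analysis gives $rW_2'=-2W_2-\sum_i[g_i]g_i\,\partial W_2/\partial g_i$, as in \cite{LO}. Equation (\ref{scalar}) becomes
\begin{equation}\label{scale}
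2E-DPV=-\Big\la\sum_i[g_i]\,g_i\frac{\partial W}{\partial g_i}\Big\ra-\ma C(1)+O(L^{D-1/2}).
\end{equation}
Compare this with Eq.~(25) of \cite{LO}, taking the potential there to be the finite part $W$. In any regularization that reproduces the equation of state, the Jacobian term must equal $-\ma C(1)$ to leading order in the volume. In particular, it must vanish when there is no core.

For hard spheres of diameter $a$ in $D=3$ with $W=0$, let $\rho=\la N\ra/V>0$. Define the radial distribution function by $\la\sum_b\delta(|z_b|-r)\ra=2\pi r^2\rho^2V\mathsf g(r)$. Theorem~\ref{main} shows that $\mathsf g''(a):=2\lim_{\ell\downarrow0}\mathsf g(a+\ell)/\ell^2$ exists and that
\begin{equation}
P=\frac23\,\frac EV+\frac\pi3\,a^3\rho^2\,\mathsf g''(a)+O(L^{-1/2}).
\end{equation}
This is Fierz's formula \cite{Fierz}, for either statistics and in every phase.

The contact term cannot be dropped in any dimension.

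\begin{proposition}
If $K\neq\emptyset$, then for each fixed $T\ge0$,
\[
\lim_{\mu\to\infty}\ \limsup_{L\to\infty}\left|\frac{\ma C(1)}{DPV}-1\right|=0 .
\]
\end{proposition}

\pf In this proof the constants are independent of $\mu>0$. The bound $N\le CV$ gives $P\le C\mu+C$. Placing one particle in each of $cV$ well separated unit cubes gives $P\ge c\mu-C$. Since $P$ is convex in $\mu$, the ratio $P/\mu$ has a finite positive limit, and $P(2\mu)-2P(\mu)=o(\mu)$.

The variational principle gives $\Omega(2\mu)\le\Omega(\mu)-\mu\la N\ra$. Together with the ideal gas bound, this yields
\[
\tfrac12KE-CV\le E-T\ma S=\Omega(\mu)+\mu\la N\ra\le2\Omega(\mu)-\Omega(2\mu).
\]
So $\limsup_LKE/V=o(\mu)$. Also $|\ma W(1)|\le CV$. The claim follows from Eq.~(\ref{scalar}). \epf

\section{Conclusion and Comments}

The virial theorem for quantum gases with hard cores holds in the thermodynamic limit, in tensor form and uniformly down to zero temperature. The rescaling of the fields changes the form domain, and the contact term measures that change. We have determined the value of the extra term anticipated in \cite{LO} without constructing a functional determinant. Since a core carries a length, this term is an explicit breaking of scale invariance. It differs in that respect from the anomaly of a classically scale invariant gas.

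With a core, the theorem also covers a periodized pair potential with an infinite tail obeying $|\na^pW_2(z)|\le C|z|^{-D-1-\eta-p}$ for $p\le2$ and some $\eta>0$. This includes van der Waals tails in three dimensions. The finite range was needed to bound the energy of a deleted particle, to bound the Taylor coefficients of $W$ per particle, and to add the grand potentials in Sec.~\ref{sec:PP}. The first two bounds become convergent sums. In the third, each translate of $\Lambda^\circ$ interacts with the others with energy $O(L^{D-1})$, which is within the existing error.

The proof uses the grand canonical ensemble, through the removal of particles in Lemma~\ref{corner}, and periodic boundary conditions. It does not treat zero-range interactions or cores with edges, and we do not claim that the exponent $1/2$ in Eq.~(\ref{virial}) is optimal.

\end{document}
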